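\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{On exchange reducible knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Birman and Wrinkle proved that an exchange reducible knot type is transversally simple. We turn their implication into an equivalence. A knot type is exchange reducible if and only if it and its mirror image are transversally simple and its symmetry group is the product of two subgroups defined by contact geometry. The last condition cannot be omitted: it fails for infinitely many knots that satisfy the other two, among them $6_3$. These knots also disprove the Birman--Wrinkle conjecture on negative flypes.

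As an application, we prove that a knot which is the closure of $\sigma_{i_1}^{m_1}\cdots\sigma_{i_k}^{m_k}$ is exchange reducible, and so transversally simple, whenever the exponents have one sign and $\sum 1/|m_v|\le 2/3$. This gives exchange reducible hyperbolic knots of every braid index $n\ge3$ and of arbitrarily large volume.
\end{abstract}

\section{Introduction.}

Let $\xi_\pm=\ker(\rho^2d\theta\pm dz)$ be the standard contact structure on $\R^3$ and its mirror image, both extended to $S^3$. Knots are oriented, and `transversal' means positively transversal, to $\xi_+$ unless we say otherwise. Reflection identifies the $\xi_-$-transversal knots of a topological type $\cK$ with the transversal knots of the mirror type. We write $b$ for the Bennequin (self-linking) number and $S$ for transversal stabilization, which lowers $b$ by $2$. The type $\cK$ is \emph{transversally simple} if its transversal representatives are classified by $b$.

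A sufficiently flat closed braid $K$ is transversal to both structures, so it has two transversal types $T_+(K)$ and $T_-(K)$. If $K$ has $n$ strands and algebraic crossing number $e$, then by \cite{Be}
\begin{equation}\label{eq:b}
b(T_\pm(K))=\pm e-n .
\end{equation}
Both types are constant on the \emph{exchange class} of $K$, its class under braid isotopy and exchange moves \cite{BW}. The type $\cK$ is \emph{exchange reducible} if these moves and destabilizations of either sign take each closed braid representative to each representative of minimum braid index. The main theorem of Birman and Wrinkle \cite{BW} says that exchange reducibility implies transversal simplicity.

The hypothesis has proved hard to verify. It holds for the unknot \cite{BM5} and for torus knots \cite{Me}. The claim that it holds for all iterated torus knots was refuted by Etnyre and Honda \cite{EH05}. Among hyperbolic knots, the transversally simple examples known to us are twist knots \cite{EH01,ENV}. For a positive braid closure it is known that the representative with maximum Bennequin number is unique \cite{EVH}. Birman and Wrinkle conjectured that a knot type is not transversally simple if one of its minimal braids admits a negative flype. Birman and Menasco confirmed this for many $3$-braids \cite{BM06,BM08}.

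Our first result, Theorem \ref{thm:converse}, is the exact converse of the theorem of Birman and Wrinkle. Exchange reducibility is equivalent to transversal simplicity of $\cK$ and of its mirror image, together with a condition on symmetries which is empty when $\cK$ has none. Our second result, Theorem \ref{thm:twisted}, uses the converse to give a criterion for exchange reducibility that can be read off a braid word on any number of strands. One would like to delete the condition on symmetries from Theorem \ref{thm:converse}. Our third result, Theorem \ref{thm:flype}, shows that this is impossible, and disproves the conjecture on flypes.

Section \ref{sec:converse} proves the converse. Section \ref{sec:axes} develops a test for recognizing stabilizations of a given closed braid. Section \ref{sec:examples} contains the two families of examples.

\subsection{Remarks on the methods.}

Theorem \ref{thm:converse} is a fairly direct consequence of the work of Dynnikov and Prasolov on rectangular diagrams \cite{DP13,DP26}. They describe exchange classes of diagrams by Legendrian types and symmetry groups; the case without symmetries is due to Dynnikov and Shastin \cite{DS}. That minimal braids always maximize $b$ was proved in \cite{DP13} and \cite{LM}. Hsueh and Kegel \cite{HK} recently drew from \cite{DP13} a related criterion for the monotone simplification of grid diagrams.

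Most of the new work is in Theorems \ref{thm:twisted} and \ref{thm:flype}, which use convex surfaces. Following dividing sets around a fibration is the method of Etnyre and Honda \cite{EH01}, and Etnyre and V\'ertesi \cite{EV} applied bypass decompositions to Legendrian braids. Convex spheres around twist regions appear in \cite{ENV}. Lemma \ref{lem:spiral} is a relative of the holonomy lemma of Colin, Giroux and Honda \cite{CGH}. We apply it on both sides of the projection sphere and show, by a count of winding numbers, that the two conclusions are incompatible.

\section{From transversal simplicity to exchange reducibility.}\label{sec:converse}

Fix a knot $K_0$ of type $\cK$. Its \emph{symmetry group} $G$ is the group of isotopy classes of homeomorphisms of $(S^3,K_0)$ that preserve both orientations. A \emph{marking} of a knot $K$ is an isotopy class of such homeomorphisms $(S^3,K_0)\to(S^3,K)$. Isotopies transport markings, and $G$ acts by change of marking on the set $X_\pm$ of marked $\xi_\pm$-transversal isotopy classes.

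The orbits are the transversal types. We write $H(T)$ for the stabilizer of a point in the orbit $T$. It is defined up to conjugacy, and consists of the symmetries produced by transversal isotopies from $T$ to itself. Stabilization is well defined on marked classes, so $H(T)\subset H(ST)$.

\begin{theorem}\label{thm:converse}
The following conditions on a knot type $\cK$ are equivalent.
\begin{enumerate}
\item[(a)] $\cK$ is exchange reducible.
\item[(b)] $\cK$ and its mirror image are transversally simple, and $G=H(T_+)H(T_-)$, where $T_\pm$ is the $\xi_\pm$-transversal type with maximum Bennequin number.
\item[(c)] Closed braids of type $\cK$ with the same $n$ and $e$ lie in the same exchange class.
\end{enumerate}
\end{theorem}

The equation in (b) says that there is only one double coset, so it does not depend on the choice of conjugates.

The proof uses the following facts; see \cite{OST,NT,DP13}. A rectangular diagram $R$ defines a knot $\widehat R$ that is Legendrian for both $\xi_+$ and $\xi_-$. The elementary moves on diagrams are exchanges and (de)stabilizations of types I and II. Exchanges and type I moves generate $\xi_+$-Legendrian isotopy, while exchanges and type II moves generate $\xi_-$-Legendrian isotopy.

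Each type has two oriented versions. We call a version \emph{neutral} if its effect on the other Legendrian knot is a negative Legendrian (de)stabilization. Diagrams modulo exchanges and neutral moves correspond bijectively to exchange classes of closed braids, and $T_\pm$ are then the transversal push-offs of $\widehat R$. Finally, two Legendrian knots have transversally isotopic push-offs exactly when they have a common negative stabilization \cite{EFM}.

These descriptions of Legendrian and transversal isotopy respect markings, because their proofs convert a given isotopy into moves one step at a time. (One can also deduce this from the unmarked statements for links. Adjoin components that destroy all symmetry, carry them along the isotopy, and erase them at the end.)

\begin{thmA}[Dynnikov and Prasolov {\cite[Theorem 1.2 and \S\S3--4]{DP26}}]
Let $\eta$ be an isotopy class of homeomorphisms $(S^3,\widehat R)\to(S^3,\widehat{R'})$ preserving both orientations.
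\begin{enumerate}
\item[(1)] The class $\eta$ is induced by a chain of moves with none of type II, followed by a chain with none of type I.
\item[(2)] If $\eta$ is induced by a chain with no type II move, and also by a chain with no type I move, then $R$ and $R'$ are related by exchanges.
\end{enumerate}
\end{thmA}

\begin{lemma}\label{lem:count}
Let $T$ and $T'$ be any $\xi_+$- and $\xi_-$-transversal types in $\cK$. The exchange classes with $T_+(K)=T$ and $T_-(K)=T'$ correspond bijectively to $H(T)\backslash G/H(T')$. In particular there is at least one.
\end{lemma}

\begin{proof}
Mark a diagram $R$ and take its two push-offs. This gives a point of $(X_+\times X_-)/G$ that is unchanged by exchanges and neutral moves. So we have a map from exchange classes of closed braids to $(X_+\times X_-)/G$.

Given $x_\pm\in X_\pm$, represent $x_+$ by a marked diagram $R$ and $x_-$ by a marked diagram $R'$. Apply Theorem A(1) to the class $\eta$ that matches the markings. The diagram between the two chains represents both $x_+$ and $x_-$, so our map is onto.

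If $R$ and $R'$ have the same image, a single class $\eta$ is realized by a transversal isotopy for each structure. After neutral stabilizations of $R$ and $R'$, it is realized by a Legendrian isotopy for each structure. Now Theorem A(2) applies, so our map is injective.

The points lying over $(T,T')$ are the $G$-orbits in $G/H(T)\times G/H(T')$, and these are the double cosets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Lemma \ref{lem:count} some closed braid maximizes $b(T_+)$ and $b(T_-)$ at once. Since $-2n=b(T_+)+b(T_-)$, the braids that do so are exactly those of minimum braid index.

Assume (a). The mirror type is also exchange reducible, so both types are transversally simple by \cite[Theorem 2]{BW}. The minimal braids form one exchange class, so Lemma \ref{lem:count} gives (b).

Assume (b). By (\ref{eq:b}), two braids with the same $n$ and $e$ have the same pair of types $(S^iT_+,S^jT_-)$. Stabilization can only enlarge $H$, so this pair has one double coset. Lemma \ref{lem:count} gives (c).

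Assume (c). Let $K$ be any representative and $K'$ a minimal one. A negative braid stabilization lowers $b(T_+)$ by $2$ and fixes $b(T_-)$, and a positive one does the reverse. So some stabilization of $K'$ has the same $n$ and $e$ as $K$. It lies in the exchange class of $K$ and destabilizes to $K'$. This proves (a).
\end{proof}

\section{Standard axes.}\label{sec:axes}

We use the theory of convex surfaces as in \cite{Gi,Ho1,Ho2}. A convex surface has dividing set $\Gamma$ and positive and negative parts $R_\pm$. In a tight manifold $\Gamma$ is connected on a sphere and has no closed curve on a disc. A trivial bypass always exists in a thin one-sided neighborhood of the surface, and the layer it defines is a product. A contact structure on a product with convex ends is a stack of bypass layers. A tight ball is determined by its boundary, and contactomorphic transversal knots in $S^3$ are transversally isotopic \cite{El}.

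Call a convex surface \emph{adapted} to a transversal knot $T$ if $T$ is vertical in an invariant neighborhood of it. Positive punctures then lie in $R_+$ and negative ones in $R_-$. To adapt a surface, make it tangent to the contact planes at the punctures, perturb it to be convex, and straighten $T$. The invariant structures with a given $\Gamma$ form a connected set, and the vertical lines through the punctures are transversal for all of them. So by Gray's theorem we may use Giroux flexibility and Legendrian realization on an adapted surface, at the cost of a transversal isotopy of $T$.

\medskip\noindent\underline{Definition:} An \emph{axis of type $\beta$} for $T$ is an unknot $A$, taken up to smooth isotopy in $S^3\setminus T$, such that $(T,A)$ is smoothly equivalent to the closed braid $\widehat\beta$ with its axis. It is \emph{standard} if it has a Legendrian representative with $tb=-1$.
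\medskip

Represent an axis by a Legendrian knot $A$ with $tb=-t$, and let $V$ be the complement of a standard neighborhood of $A$. Choose a Legendrian approximation of $T$, with a standard neighborhood $\nu\supset T$ in $V$. Then $V\setminus\nu$ is fibered by planar surfaces. Cut it along a convex fiber with Legendrian boundary and write the result as a stack of bypass layers. Now put back the pieces of $\nu$, as invariant cylinders in which $T$ is vertical.

We find that $V$, cut along a disc $D$, is a stack of bypass layers in which $T=Z\times I$. Here $Z\subset R_+$ is a finite set missed by all attaching arcs. Each dividing set in the stack consists of $t$ chords, and we call it a \emph{state}. The dividing curves of $\partial V$ are $(t,-1)$ torus knots. So the top of the stack is glued to the bottom with a rotation through $-1/t$ of a turn, which moves the $2t$ ends of the chords by two places. The states, the attaching arcs and the gluing map, taken up to isotopy in $(D,Z)$, form a \emph{movie}. It determines $(T,A)$ up to contactomorphism. An outermost region without punctures gives a bypass for $A$ that misses $T$, so:
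\begin{quote}
$(*)$ If $t\ge2$ and some state has an outermost region without punctures, then the axis has a representative with smaller $t$.
\end{quote}

We next list the bypasses on a state with only one negative region. Let the attaching arc $\gamma$ meet $\Gamma$ in $x_1,x_2,x_3$. It consists of $\gamma_+\subset R_+$, from $x_1$ to $x_2$, and $\gamma_-\subset R_-$, from $x_2$ to $x_3$. The bypass cuts $R_+$ along $\gamma_+$ and adds a band to $R_+$ along $\gamma_-$. The cut removes a half-disc $Q$ from a positive region. Exactly one foot of the band lies on $Q$, since otherwise a closed dividing curve would appear. There are three cases.
\begin{itemize}
\item The point $x_3$ is on another chord. Then $Q$ and its punctures pass to another positive region. We call this a \emph{hop}.
\item All three points are on one chord, with $x_1$ between $x_2$ and $x_3$. Then the state is unchanged up to isotopy in $(D,Z)$. We call this a \emph{loop}.
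\item All three points are on one chord in some other order. Then the bypass is trivial in a neighborhood of $\gamma$ and of the half-disc that $\gamma_-$ cuts from $R_-$. This neighborhood misses $Z$, so the layer can be deleted.
\end{itemize}
A hop or loop with $Q\cap Z=\emptyset$ is trivial near $\gamma\cup Q$ and can also be deleted. We call a hop or loop \emph{single} if $Q$ contains one puncture.

\begin{lemma}\label{lem:hop}
{\rm(1)} A hop is a product of single hops, and a loop is a product of single loops.

{\rm(2)} If $t=2$, a single loop equals a single hop followed by the hop back.

{\rm(3)} Inserting a single loop stabilizes $T$.
\end{lemma}

\begin{proof}
For (1) and (2) we use that bypasses along disjoint arcs can be attached in either order.

(1) Choose $\gamma'$ so that $\gamma'_+$ cuts from $Q$ a half-disc with one puncture and $\gamma'_-$ runs parallel to $\gamma_-$. If $\gamma$ is attached first, then $\gamma'_-$ cuts off only the thin strip between itself and the new band, and $\gamma'$ can be deleted. In the other order, $\gamma'$ acts on the chosen puncture and $\gamma$ then acts on the remaining ones. Now use induction.

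(2) Let $\gamma$ be the loop. Choose a hop $\gamma'$ whose half-disc is slightly larger than $Q$ and does not reach $x_3$. If $\gamma$ is attached first, the half-disc of $\gamma'$ loses its puncture, and $\gamma'$ can be deleted. In the other order, $\gamma'$ carries the puncture across $R_-$ and $\gamma$ carries it back.

(3) A single loop is supported over a disc with one chord and one puncture, and there is only one such local model. So it changes $b$ by a fixed even number $d$. Perform a stabilization over such a disc and decompose it into bypass layers as above. It is a product of some number $k$ of single loops. Then $kd=-2$, so $k=1$.
\end{proof}

\begin{lemma}\label{lem:standard}
{\rm(1)} If $T$ has a standard axis of type $\beta$, then a contactomorphism takes $T$ and this axis to $S^j\widehat\beta$ and the braid axis, for some $j\ge0$.

{\rm(2)} If every axis of type $\beta$ for the transversal knot $\widehat\beta$ is standard, then $H(\widehat\beta)=G$.
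\end{lemma}

\begin{proof}
(1) When $t=1$ there is only one state and there are no hops. By Lemma \ref{lem:hop}, $T$ is an iterated stabilization of the knot whose movie has no bypasses, and that movie depends only on the conjugacy class of $\beta$. For one strand this knot is the unit circle, since the unit circle has a standard axis and is not a stabilization. Inserting $\beta$ into a thin invariant tube around the circle adds no bypass. So in general the knot is $\widehat\beta$.

(2) Let $A$ be the braid axis and let $g\in G$. Then $g(A)$ is an axis of type $\beta$. Apply (1) to it; here $j=0$ by comparison of Bennequin numbers. We get a contactomorphism $h$ of $(S^3,\widehat\beta)$ such that $hg$ preserves $A$, after an isotopy. The fibration of the complement of $\widehat\beta\cup A$ by punctured discs is unique up to isotopy. So $hg$ can be made to preserve the fibers, and is then the end of a braid isotopy (compare \cite{Mo}). Braid isotopies can be made transversal \cite[Lemma 1]{BW}. Hence $hg$ and $h$ lie in $H(\widehat\beta)$, and so does $g$.
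\end{proof}

\section{Examples, applications and open questions.}\label{sec:examples}

\subsection{Exchange reducible knots of every braid index.}

\begin{theorem}\label{thm:twisted}
Let $\beta=\sigma_{i_1}^{m_1}\cdots\sigma_{i_k}^{m_k}$ be an $n$-braid, $n\ge2$, whose closure is a knot. Suppose that the $m_v$ all have the same sign and that
\[
\sum_{v=1}^k\frac1{|m_v|}\le\frac23 .
\]
Then this knot is exchange reducible and has braid index $n$. Each of its transversal representatives is $S^j\widehat\beta$ for some $j\ge0$.
\end{theorem}

We shall show that any axis of type $\beta$, for any transversal knot $T$, is standard. The proof needs some notation and three lemmas.

Use the smooth equivalence with $\widehat\beta$ to place $T$ on a sphere $\Pi$, except inside disjoint balls $B_v$, one for each syllable $\sigma_{i_v}^{m_v}$. The axis crosses $\Pi$ in the innermost and outermost faces of the diagram, and is unknotted above and below. The four punctures on $\partial B_v$ cut the equator $E_v=\Pi\cap\partial B_v$ into four sides. The top side joins the outgoing punctures and the bottom side joins the incoming ones.

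A curve of slope $p/q$ on the punctured sphere $\partial B_v$, with $q\ge0$, meets the left and right sides $|p|$ times each and the other sides $q$ times each, when in minimal position. We fix the sign so that the disc separating the two strands in $B_v$ has boundary slope $m_v$. Curves of slopes $p/q$ and $p'/q'$ have intersection number $2|pq'-p'q|$.

Make each $\partial B_v$ adapted. Its dividing curve $\Gamma_v$ separates the outgoing punctures from the incoming ones, so its slope $p_v/q_v$ has $p_v$ odd and $q_v$ even. Call the system of balls \emph{admissible} if, for each $v$, either $q_v=0$ or $|p_v/q_v-m_v|<1$.

\begin{lemma}\label{lem:slopes}
Admissible systems exist. A system remains admissible when one ball is enlarged by a bypass that misses $T$ and the other balls.
\end{lemma}

\begin{proof}
Make the disc separating the strands convex, with Legendrian boundary meeting $\Gamma_v$ minimally. If the disc has more than one dividing arc, an outermost arc gives a bypass. Removing this bypass from $B_v$ lowers the intersection number. The process ends with $|p_v-m_vq_v|=1$, which is admissible.

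A bypass changes $\Gamma_v$ only in a disc that meets it in three arcs. Outside this disc, push the new curve off the old one into $R_+$. Inside the disc the two curves then cross four times. So the old and new slopes satisfy $|pq'-p'q|\le2$. If $q=0$, then the new slope is $\infty$ or a half-integer; in that case we discard the bypass, and we shall never need it. If $q,q'\ge2$, an integer between the two slopes would give
\[
\frac2{qq'}\ge\Big|\frac pq-\frac{p'}{q'}\Big|\ge\frac1q+\frac1{q'}\ge\frac4{qq'} .
\]
So a finite slope either becomes $\infty$ or stays between the same two consecutive integers.
\end{proof}

We apply the second statement only to balls with $q_v>0$, which we call \emph{bad}. Put $N_v=|p_v|+q_v$, and choose an admissible system that minimizes $\sum N_v$. For a bad ball,
\begin{equation}\label{eq:N}
q_v\ge2,\qquad N_v>|m_v|q_v ,
\end{equation}
and the slope has the sign of $m_v$.

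Realize each $E_v$ as a Legendrian curve through the punctures that meets $\Gamma_v$ in $2N_v$ points. Let $\Pi_0$ be the part of $\Pi$ outside the balls, chosen to be vertical in the invariant neighborhoods of the spheres $\partial B_v$. A $C^\infty$-small perturbation away from these collars makes $\Pi_0$ convex. We carry $T$ along, and it remains transversal because that is an open condition.

Add to $\Pi_0$ all the upper hemispheres, or all the lower hemispheres, and round the edges. This gives two convex spheres $\Pi^+$ and $\Pi^-$, which we coorient upward. Their dividing curves $\Gamma^+$ and $\Gamma^-$ are connected and agree, with orientations, on $\Pi_0$. The open region above $\Pi^+$ misses $T$ and the balls, and so does the open region below $\Pi^-$.

Consider a bad ball, and drop the index $v$. Along $E$, the ends of the dividing arcs of $\Pi_0$ alternate with the points of $\Gamma_v$. Number the former by $i\in\Z/2N$ and the latter by the half-integers between them. Edge rounding shifts in opposite directions on the two sides of $\Pi_0$. So we can choose the direction of numbering, the same way at all balls, so that $i$ is joined to $i+\frac12$ in $\Pi^+$ and to $i-\frac12$ in $\Pi^-$.

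Each hemisphere is a square crossed by $N$ parallel chords, and its outermost chords cut off two opposite corners. The two hemispheres use different pairs of corners. Thus the upper chords join $x$ to $h-x$, and the lower chords join $x$ to $h'-x$, where $h'=h+2\epsilon q$. The sign $\epsilon=\pm1$ depends only on the sign of the slope, so \emph{it is the same for all bad balls}. After rounding, the hemisphere in $\Pi^\pm$ joins $i$ to $\mu_\pm(i)$, where
\begin{equation}\label{eq:mu}
\mu_+(i)=h-1-i,\qquad \mu_-(i)=h'+1-i .
\end{equation}

Let $Y_v$ be the set of $N_v$ points of $E_v$ at which the oriented dividing set leaves $\Pi_0$. These points have one parity. Let $\rho_v$ be the cyclic permutation $i\mapsto i+2$ of $Y_v$.

\begin{lemma}\label{lem:spiral}
For each bad ball, $\Gamma^+$ visits $Y_v$ in the cyclic order $\rho_v$, and $\Gamma^-$ visits it in the cyclic order $\rho_v^{-1}$.
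\end{lemma}

\begin{proof}
Call an attaching arc across three consecutive chords of a hemisphere a \emph{triple}. On a sphere with connected dividing set, a bypass along a triple is trivial from one side and overtwisted from the other. Which side is which is decided by the cyclic order in which the dividing curve runs through the three chords.

We claim that every upper triple is overtwisted from above on $\Pi^+$. Otherwise the bypass exists above $\Pi^+$, and we add it to $B_v$. The new upper hemisphere has a chord joining adjacent ends of two old chords. If a puncture lay between these ends, the new chord and an outermost lower chord would form a closed dividing curve, and the dividing set would be disconnected. So the new chord can be pushed across the equator, and $N_v$ has decreased. By Lemma \ref{lem:slopes} this contradicts minimality. In the same way, every lower triple is overtwisted from below on $\Pi^-$.

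To find the cyclic orders, compare with an invariant cylinder $U\times I$, where the disc $U$ has $N$ parallel chords. Attach a horizontal collar at its middle level in place of $\Pi_0$. Here $\mu_+=\mu_-$, so $h'=h-2$ by (\ref{eq:mu}). On the boundary of the cylinder, successive entries into the upper hemisphere are therefore related by $x\mapsto x-2$, and successive entries into the lower one by $x\mapsto x+2$.

No bypass along a triple exists inside the cylinder. Indeed, $U$ can be completed to a sphere with connected dividing set that has either cyclic order on the triple, and an invariant neighborhood of that sphere is tight. So on the boundary of the cylinder all triples are trivial from outside. Hence each upper triple has on $\Gamma^+$ the cyclic order that it has under $x\mapsto x+2$, and each lower triple has on $\Gamma^-$ the order that it has under $x\mapsto x-2$.

Finally, these orders of triples determine the whole order. Name the chords $c_1,\dots,c_N$ consecutively. The order $x\mapsto x\pm2$ is $c_1,c_3,c_5,\dots,c_6,c_4,c_2$ or its reverse. In any cyclic order with the same consecutive triples, $c_{j+1}$ lies in the interval between $c_{j-1}$ and $c_j$ that does not contain $c_{j-2}$. By induction this interval contains no earlier chord, so the place of $c_{j+1}$ is determined.
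\end{proof}

\begin{lemma}\label{lem:nobad}
There are no bad balls.
\end{lemma}

\begin{proof}
Suppose there are some, and let $v$ and $w$ range over them. Put $Y=\bigcup Y_w$. Let $\pi_\pm$ send each point of $Y$ to the next one along $\Gamma^\pm$. Both permutations are single cycles. By (\ref{eq:mu}) we have $\mu_-(i)=\mu_+(i-2(1+\epsilon q))$, while at a ball that is not bad each hemisphere has just one chord. Therefore
\[
\pi_-=\pi_+\circ\prod_w\rho_w^{-(1+\epsilon q_w)} .
\]
Regard $\Gamma^+$ as a circle of length $1$. The map $\pi_+$ moves each point forward to the next point of $Y$, with total displacement $1$. By Lemma \ref{lem:spiral}, $\rho_w$ moves each point of $Y_w$ forward to the next point of $Y_w$, also with total displacement $1$.

Fix $v$. By Lemma \ref{lem:spiral} again, the points of $Y_v$ cut the cycle $\pi_-$ into $N_v$ passages, each leading from some $y\in Y_v$ to $\rho_v^{-1}y$. Let $\ell_y$ be the length of the forward interval from $\rho_v^{-1}y$ to $y$, so that $\sum\ell_y=1$.

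If $\epsilon=-1$, every step of $\pi_-$ moves forward. The passage that starts at $y$ then has length at least $1-\ell_y$. Adding the passages gives
\[
1+\sum_w(q_w-1)\ge N_v-1 .
\]
If $\epsilon=1$, a step from a point of $Y_w$ goes back $q_w+1\ge3$ places in $Y_w$, and then forward by at most one such place. So every step moves backward, and the first step from $y$ already overshoots $\rho_v^{-1}y$. The passage then has length at least $1+\ell_y$, and
\[
\sum_w(q_w+1)-1\ge N_v+1 .
\]
In both cases $N_v\le\sum_w(q_w+1)\le\frac32\sum_wq_w$. Now (\ref{eq:N}) gives
\[
\sum_vq_v<\sum_v\frac{N_v}{|m_v|}\le\frac32\Big(\sum_v\frac1{|m_v|}\Big)\sum_wq_w\le\sum_wq_w ,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
By Lemma \ref{lem:nobad}, each $\Gamma_v$ meets $E_v$ in just two points, one on the left side and one on the right. The two dividing arcs of $\Pi_0$ at $E_v$ may be taken to end at any positions that alternate with these points. We put one end on the left side and one on the right. The dividing set then contains a point $x$ inside the innermost face and a point $y$ inside the outermost face.

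Thicken $\Pi_0$ invariantly and add the balls. Each ball contributes a tight cylinder with one chord on each end, and such a cylinder is a product. So $T$ lies in an invariant neighborhood $\Pi\times\R$, and the Legendrian lines $x\times\R$ and $y\times\R$ miss $T$.

Join $x$ to $y$ by an arc $\delta$ in the disc $R_+\subset\Pi$, following the characteristic foliation near its ends. Then $\delta$ has a Legendrian lift to $\Pi\times\R$. Take one translate of the lift above $T$ and one below $T$, and join them along the two vertical lines. The result is a Legendrian curve that represents the given axis and bounds a rectangle in $\delta\times\R$. Relative to this rectangle, the contact planes twist by $0$ along the vertical sides and by $-\frac12$ along each of the other two. So $tb=-1$, and the axis is standard.

Lemma \ref{lem:standard} now shows that every transversal representative is $S^j\widehat\beta$, and that $H(\widehat\beta)=G$. The mirror image of $\beta$ satisfies the same hypotheses. So condition (b) of Theorem \ref{thm:converse} holds. The braid $\widehat\beta$ maximizes both Bennequin numbers, so $n$ is minimal by (\ref{eq:b}).
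\end{proof}

\begin{corollary}
For every $n\ge3$ there are exchange reducible hyperbolic knots of braid index $n$ and arbitrarily large volume.
\end{corollary}

\begin{proof}
Take $(\sigma_1^m\cdots\sigma_{n-1}^m)^l$, where $l\ge2$ is prime to $n$ and $m\ge\max\{7,\frac32l(n-1)\}$ is odd. Theorem \ref{thm:twisted} applies. The diagram is prime and twist-reduced, with $l(n-1)$ twist regions of at least $7$ crossings each. By \cite[Theorem 1.2]{FKP} such a knot is hyperbolic, with volume at least $0.7\,(l(n-1)-1)$.
\end{proof}

\subsection{Transversally simple knots that are not exchange reducible.}

Let $\beta_{a,c}=\sigma_1^{a-1}\sigma_2^2\sigma_1^{c-1}\sigma_2^{-1}$, where $a+c$ is odd and $a,c\notin\{-1,0,1,2\}$. Its closure is a knot $\cK_{a,c}$. For example, $\cK_{3,-2}$ is $6_3$.

\begin{theorem}\label{thm:flype}
The knot type $\cK_{a,c}$ and its mirror image are transversally simple, but they are not exchange reducible. The minimal braid $\beta_{a,c}$ admits a negative flype that changes its conjugacy class.
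\end{theorem}

The proof begins with two lemmas. Put $\Delta=\sigma_1\sigma_2\sigma_1$. A \emph{reduced word} for a $3$-braid $\beta$ is a cyclic sequence $(m_1,\dots,m_r)$, with $r$ odd and all $|m_i|\ge2$, such that $\beta$ is conjugate to
\begin{equation}\label{eq:word}
\sigma_1^{m_1}\sigma_2^{m_2}\sigma_1^{m_3}\cdots\sigma_1^{m_r}\Delta^{-1}.
\end{equation}
For instance, $(a,2,c)$ is a reduced word for $\beta_{a,c}$.

\begin{lemma}\label{lem:three}
Let $\beta$ be a $3$-braid whose closure is a knot of braid index $3$. If $T$ has a nonstandard axis of type $\beta$, then it has a movie determined by a reduced word for $\beta$.
\end{lemma}

\begin{proof}
Choose a representative of the axis with $t\ge2$ minimal. By $(*)$, in every state each outermost region contains a puncture. So the tree dual to the chords has at most three leaves, all positive. It has at most one branch point, and if it has one then all punctures lie in the leaves.

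Suppose that an attaching arc meets three distinct chords. It crosses a negative region and a positive region, and one half of each becomes a region of the next state. If the negative region has two chords, its half is an outermost negative region. Otherwise the positive region has two chords and no puncture, and its half is an outermost region without punctures. Both cases are excluded.

So every attaching arc meets some chord twice. Such a bypass does not change which boundary points are joined. The chord diagram is therefore invariant under rotation by two places, and so has $t$ outermost regions. Hence $t\le3$, and there is one negative region. If $t=3$, no puncture can hop, and $\beta$ is conjugate to $(\sigma_1\sigma_2)^{-1}$. This closes to the unknot, so $t=2$.

By Lemma \ref{lem:hop}(1) we may assume that all hops and loops are single. There is no loop. Indeed, a loop is a stabilization, so it could be slid along $T$ to a puncture that is alone in its region. Lemma \ref{lem:hop}(2) would then produce a state excluded by $(*)$.

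Draw $R_-$ as a fixed vertical strip and let the punctures move. Each hop starts in the region that holds two punctures. It is determined by its half-disc, and any two such half-discs differ by a power of the half twist of these punctures. So the middle puncture crosses the strip $r$ times, and between crossings the two punctures that share a region make $m_i$ half twists. The gluing contributes $\Delta^{-1}$ and exchanges the two regions. Thus $r$ is odd, $\beta$ is conjugate to (\ref{eq:word}), and the $m_i$ determine the movie. We have $r\ge3$, because $\sigma_1^m\Delta^{-1}$ is conjugate to $\sigma_1^{m-2}\sigma_2^{-1}$, which destabilizes.

If $m_i=0$, two consecutive hops form a loop, which we have excluded. If $m_i=\pm1$, two consecutive hops exchange punctures from opposite sides of the strip. Such a pair is given by two disjoint attaching arcs on the earlier state, and the two signs correspond to the two orders of these arcs along the strip. Attach them in the opposite order. The lone puncture now leaves first, which is excluded by $(*)$. So all $|m_i|\ge2$.
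\end{proof}

\begin{lemma}\label{lem:farey}
The only reduced word for $\beta_{a,c}$ is $(a,2,c)$.
\end{lemma}

\begin{proof}
The $3$-braid group acts on the Farey tessellation through $PSL_2(\Z)$. The braid $\beta=\beta_{a,c}$ has trace $\pm(2ac-a-c-2)$, so it is hyperbolic. A reduced word defines a $\beta$-invariant edge path with $r$ edges per period. At the $i$-th vertex the path turns across $|m_i|$ triangles, on the side given by the sign of $m_i$. So it never contains two sides of one triangle. By Floyd and Hatcher \cite{FH}, such a path is an embedded line in the strip of triangles crossed by the translation axis of $\beta$.

Let $\lambda$ be the path of $(a,2,c)$, and suppose that $\lambda'\ne\lambda$ is the path of a reduced word. Call a triangle of the strip \emph{positive} if it lies to the left of $\lambda$ and to the right of $\lambda'$, and \emph{negative} in the opposite case. Moving a path across one triangle per period changes $\sum m_i$ by $\pm3$, according to the side. Both words have $\sum m_i=e(\beta)+3$. So positive and negative triangles are equally numerous in a period, and both kinds occur.

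A maximal run of positive triangles is a polygon bounded by edges of $\lambda$ and $\lambda'$. No triangle has two sides on one path. So the run has at least two triangles, and each of its end triangles has a side on $\lambda$. The same holds for a negative run. Since $\lambda$ has only three edges per period, some edge lies between a positive and a negative triangle.

The two paths run along this edge in opposite directions. One end of the edge has just one earlier neighbor in the strip, namely the third vertex of the preceding triangle. The path that enters the edge at this end contains two sides of that triangle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flype}]
The braids $\beta=\beta_{a,c}$ and $\beta_{c,a}$ differ by a negative flype. Since $\sigma_1\sigma_2^2\sigma_1=\Delta^2\sigma_2^{-2}$, the braid $\beta_{a,c}$ is conjugate to $\sigma_1^a\sigma_2^{-2}\sigma_1^c\sigma_2$. So the two braids also differ by a positive flype. The same formula shows that the mirror image of $\cK_{a,c}$ is $\cK_{1-a,1-c}$, which is again in our family.

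Ko and Lee \cite{KL} (see \cite[Lemma 1]{BM08}) proved that $\sigma_1^u\sigma_2^v\sigma_1^w\sigma_2^{-1}$ is not conjugate to $\sigma_1^w\sigma_2^v\sigma_1^u\sigma_2^{-1}$ when $|v|\ge2$, the numbers $u,v-1,w$ are distinct, and $u,w\notin\{0,-1,-2\}$. So our two braids are not conjugate. They have the same exponent sum, so by the classification in \cite{BM3} the knot has braid index $3$. Exchange moves preserve the conjugacy class of a $3$-braid \cite{BM3}. Hence the two braids lie in different exchange classes, and $\cK_{a,c}$ is not exchange reducible.

A positive flype preserves $T_+$ \cite[\S3.3]{BW}, and by reflection a negative flype preserves $T_-$. So the two exchange classes have the same pair $(T_+,T_-)$. By Lemma \ref{lem:count}, $H(\widehat\beta)\ne G$. By Lemma \ref{lem:standard}(2), the transversal knot $\widehat\beta$ itself has a nonstandard axis of type $\beta$.

Now let $T$ be any transversal representative, and choose an axis of type $\beta$ for it. If this axis is standard, then $T=S^j\widehat\beta$ by Lemma \ref{lem:standard}(1). If it is not, then $T$ and $\widehat\beta$ have a common movie by Lemmas \ref{lem:three} and \ref{lem:farey}, so $T=\widehat\beta$. Thus every knot in the family is transversally simple.
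\end{proof}

\subsection{What remains open.}

Theorem \ref{thm:converse} has no hypothesis on the knot, and Theorem \ref{thm:flype} shows that its condition on symmetries is needed. We do not claim that Theorem \ref{thm:twisted} is optimal. Some restriction on the exponents is necessary, since a braid such as $\sigma_1^{-3}\sigma_2^{-4}\sigma_1^{-4}\sigma_2^{-1}$ admits a flype that changes its conjugacy class. Our restriction, however, becomes stronger as the number of syllables grows. We do not know whether it suffices that the exponents have one sign and absolute value at least $2$.

\begin{thebibliography}{BM06}
\small
\bibitem[Be]{Be} D. Bennequin, Entrelacements et \'equations de Pfaff, Ast\'erisque 107--108 (1983).
\bibitem[BM3]{BM3} J. Birman and W. Menasco, Studying links via closed braids III, Pacific J. Math. 161 (1993).
\bibitem[BM5]{BM5} J. Birman and W. Menasco, Studying links via closed braids V, Trans. Amer. Math. Soc. 329 (1992).
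\bibitem[BM06]{BM06} J. Birman and W. Menasco, Stabilization in the braid groups II, Geom. Topol. 10 (2006).
\bibitem[BM08]{BM08} J. Birman and W. Menasco, A note on closed 3-braids, Commun. Contemp. Math. 10 (2008).
\bibitem[BW]{BW} J. Birman and N. Wrinkle, On transversally simple knots, J. Differential Geom. 55 (2000).
\bibitem[CGH]{CGH} V. Colin, E. Giroux and K. Honda, Finitude homotopique et isotopique des structures de contact tendues, Publ. Math. IH\'ES 109 (2009).
\bibitem[DP13]{DP13} I. Dynnikov and M. Prasolov, Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions, Trans. Moscow Math. Soc. (2013).
\bibitem[DP26]{DP26} I. Dynnikov and M. Prasolov, An algorithm for comparing Legendrian knots, Int. Math. Res. Not. (2026); arXiv:2309.05087.
\bibitem[DS]{DS} I. Dynnikov and V. Shastin, Distinguishing Legendrian knots with trivial orientation-preserving symmetry group, Algebr. Geom. Topol. 23 (2023).
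\bibitem[El]{El} Y. Eliashberg, Contact 3-manifolds twenty years since J. Martinet's work, Ann. Inst. Fourier 42 (1992).
\bibitem[EFM]{EFM} J. Epstein, D. Fuchs and M. Meyer, Chekanov--Eliashberg invariants and transverse approximations of Legendrian knots, Pacific J. Math. 201 (2001).
\bibitem[EH01]{EH01} J. Etnyre and K. Honda, Knots and contact geometry I, J. Symplectic Geom. 1 (2001).
\bibitem[EH05]{EH05} J. Etnyre and K. Honda, Cabling and transverse simplicity, Ann. of Math. 162 (2005).
\bibitem[ENV]{ENV} J. Etnyre, L. Ng and V. V\'ertesi, Legendrian and transverse twist knots, J. Eur. Math. Soc. 15 (2013).
\bibitem[EVH]{EVH} J. Etnyre and J. Van Horn-Morris, Fibered transverse links and the Bennequin bound, Int. Math. Res. Not. (2011).
\bibitem[EV]{EV} J. Etnyre and V. V\'ertesi, Legendrian satellites, Int. Math. Res. Not. (2018).
\bibitem[FH]{FH} W. Floyd and A. Hatcher, Incompressible surfaces in punctured-torus bundles, Topology Appl. 13 (1982).
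\bibitem[FKP]{FKP} D. Futer, E. Kalfagianni and J. Purcell, Dehn filling, volume, and the Jones polynomial, J. Differential Geom. 78 (2008).
\bibitem[Gi]{Gi} E. Giroux, Convexit\'e en topologie de contact, Comment. Math. Helv. 66 (1991).
\bibitem[Ho1]{Ho1} K. Honda, On the classification of tight contact structures I, Geom. Topol. 4 (2000).
\bibitem[Ho2]{Ho2} K. Honda, Gluing tight contact structures, Duke Math. J. 115 (2002).
\bibitem[HK]{HK} C.-S. Hsueh and M. Kegel, Monotone simplification of grid diagrams, arXiv:2612.09626.
\bibitem[KL]{KL} K. H. Ko and S. J. Lee, Flypes of closed 3-braids in the standard contact space, J. Korean Math. Soc. 36 (1999).
\bibitem[LM]{LM} D. LaFountain and W. Menasco, Embedded annuli and Jones' conjecture, Algebr. Geom. Topol. 14 (2014).
\bibitem[Me]{Me} W. Menasco, On iterated torus knots and transversal knots, Geom. Topol. 5 (2001), and its erratum.
\bibitem[Mo]{Mo} H. Morton, Infinitely many fibred knots having the same Alexander polynomial, Topology 17 (1978).
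\bibitem[NT]{NT} L. Ng and D. Thurston, Grid diagrams, braids, and contact geometry, Proc. G\"okova Geometry-Topology Conference 2008; arXiv:0812.3665.
\bibitem[OST]{OST} P. Ozsv\'ath, Z. Szab\'o and D. Thurston, Legendrian knots, transverse knots and combinatorial Floer homology, Geom. Topol. 12 (2008).
\end{thebibliography}

\end{document}
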